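\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\vv}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\val}{\mathrm{val}\,}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\fp}{\mathrm{fp}\!\int}
\newcommand{\reg}{\mathrm{Reg}\!\int}

\begin{document}

\title{Renormalized Wilson Lines for Virasoro and $W$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the gravitational Wilson line of any complex spin can be renormalized to equal the Virasoro vacuum block of two primary fields, to all orders in the inverse central charge. The renormalization is by point splitting with explicit local counterterms, and the couplings are determined by a single Ward identity. We also identify the higher spin Wilson line with a $W$-algebra vacuum block, for every finite dimensional irreducible representation of a simple Lie algebra.
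\end{abstract}

\section{Introduction}

The gravitational Wilson line is the path-ordered exponential
\begin{equation}
W_j(z)=\langle j,-j|\,\mathrm{P}\exp\int_0^z\Big(\ell_1+\frac{6\alpha}{c}T(y)\,\ell_{-1}\Big)dy\,|j,j\rangle ,
\label{formal}
\end{equation}
where $T$ is the Virasoro field of central charge $c$, the matrices $\ell_{\pm1}$ act in the spin $j$ representation of $\mf{sl}_2$, and $\alpha=1+O(1/c)$. It goes back to Verlinde \cite{V} and is used to describe a particle coupled to three-dimensional gravity, e.g. \cite{FKLW}, \cite{DK}. The integrals in \eqref{formal} diverge where Virasoro fields collide. It is conjectured that after renormalization
\begin{equation}
\langle T(w_1)\cdots T(w_n)W_j(z)\rangle
=N_j\,\langle T(w_1)\cdots T(w_n)\,O(z)O(0)\rangle
\label{conj}
\end{equation}
for all $n$ and to all orders in $1/c$, where $N_j$ is a constant and $O$ is a primary field of weight
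\begin{equation}
h_j=-j-j(j+1)t,\qquad c=13+6t+\frac6t,\qquad t=\frac6c+\frac{78}{c^2}+\cdots .
\label{weight}
\end{equation}
The weight has been checked to order $1/c$ in \cite{BHK}, to order $1/c^2$ in \cite{HU} and to order $1/c^3$ in \cite{BDHK}. Renormalization to all orders, with a proof of \eqref{conj}, is recorded as an open problem in \cite[Section~2]{KSS}. An all-orders prescription of another kind is given in \cite{FKLW}. There every contraction between fields on the line is discarded, however far apart they are, and the exact weight is an input. In this paper we keep all contractions, renormalize locally and prove \eqref{conj}. We also treat the $W$-algebra analogue, for which low orders were computed in \cite{HU}.

Section~\ref{sec:vir} opens with the facts that we need about vacuum blocks, including a graphical bound for their degree in $c$. We then define the Wilson line by point splitting, with contact terms that do not depend on $j$. In Theorem~\ref{main} we prove \eqref{conj} for every $j\in\C$, with $\alpha=ct/6$ and an explicit $N_j$. The proof shows that both sides solve the same system of integral equations. For the block this follows from the singular vectors of Benoit and Saint-Aubin \cite{BS} in the matrix form of Bauer, Di Francesco, Itzykson and Zuber \cite{BDIZ}, who related them to the classical connection in \eqref{formal}. Theorem~\ref{unique} shows that no other choice of couplings is possible.

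In Section~\ref{sec:W} we replace $\mf{sl}_2$ by any simple Lie algebra. We construct a quantum correction of the Drinfeld--Sokolov connection, and show in Theorem~\ref{mainW} that its Wilson line is a $W$-algebra vacuum block. The Appendix contains the facts on hyperlogarithms which ensure that our integrals exist.

All identities below are between formal series in $t$. The values of $\alpha$ and $N_j$ refer to point splitting, and we make no claim about the dimensional regulator of \cite{BDHK}.

\section{Virasoro Wilson Lines}\label{sec:vir}

\subsection{Vertex operator algebras and vacuum blocks}\label{ss:blocks}

Let $R=\C[[t]]$ and $\K=\C((t))$, and let $\val$ denote the order in $t$. Let $V=\K\vv\oplus\bigoplus_{n\ge2}V_n$ be a Vertex Operator Algebra (VOA) over $\K$, with vertex operators $Y(a,w)=\sum a_{(n)}w^{-n-1}$ and $T(w)=Y(\omega,w)=\sum L_nw^{-n-2}$. The normalized invariant bilinear form maps $V$ to its contragredient $V'$ \cite{FHL}, \cite{L}. For $X$ in the graded completion of $V$ or $V'$ we write $\langle X\rangle_u$ for the pairing with $u\in V$. We omit $u$ when $u=\vv$.

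Let $M=\bigoplus_{d\ge0}M_d$ be a module with $L_0=h+d$ on $M_d$, where $h\in R$ and $M_0=\K v$. Let $v'\in M'$ be dual to $v$. Skew symmetry and adjunction turn the action of $V$ on $M$ into an intertwining operator $\mc Y$ from $M\otimes M'$ to $V'$ \cite[Sections~5.4--5.5]{FHL}. The construction is algebraic and applies over $\K$, with $z^{-2h}$ as a formal factor which we expand in $t$. Put
\[
B(x,z)=\mc Y(x,z)v',\qquad x\in M.
\]
Then $B(v,z)$ is the \emph{vacuum block}, i.e. the part of the operator product of the primary field at $z$ and its conjugate at $0$ that lies in the vacuum module. For $x\in M_d$ we have
\begin{equation}
\Big\langle\prod_{i=1}^nY(a_i,w_i)\,B(x,z)\Big\rangle
=(-1)^dz^{-2h-2d}\Big\langle v',\prod_{i=1}^nY\big(a_i^\circ,w_i^{-1}-z^{-1}\big)e^{zL_1}x\Big\rangle,
\label{adjoint}
\end{equation}
where $a_i^\circ=e^{w_iL_1}(-w_i^{-2})^{L_0}a_i$. We use the following standard properties.
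\begin{description}
\item[Rationality.] The function $z^{2h}\langle\prod_iY(a_i,w_i)B(x,z)\rangle_u$ is rational and is symmetric in the pairs $(a_i,w_i)$. It has poles only where two of $0,z,w_1,\ldots,w_n$ coincide.
\item[Translation.] $\partial_zB(x,z)=B(L_{-1}x,z)$.
\item[Associativity.] Within correlation functions, for small $\eps$,
\[
Y(a,z+\eps)B(x,z)=\sum_n\eps^{-n-1}B(a_{(n)}x,z).
\]
\item[Leading Term.] For $x\in M_d$ we have $B(x,z)=z^{-2h-d}(\gamma(x)\vv+O(z))$, where by \eqref{adjoint}
\begin{equation}
\gamma(x)=\frac{(-1)^d}{d!}\langle v',L_1^dx\rangle .
\label{gamma}
\end{equation}
\end{description}

For the rest of Section~\ref{sec:vir}, $V$ is the universal Virasoro VOA with $c$ as in \eqref{weight}, and $M$ is the irreducible module of lowest weight $h$. Since $c$ is transcendental over $\C$, the form on $V$ is nondegenerate and $V'=V$. We write $B_h(z)=B(v,z)$, so that $B_0(z)=\vv$.

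\subsection{Virasoro graphs}

Restore the position $z_0$ of the second primary field by setting
\[
G_n^h=\langle T(w_1-z_0)\cdots T(w_n-z_0)B_h(z-z_0)\rangle .
\]
By a \emph{graph of order $n$} we mean a directed graph on $z_0,z,w_1,\ldots,w_n$ made up of cycles through at least two $w$-vertices and paths from $z_0$ to $z$ through at least one $w$-vertex. The cycles avoid $z_0$ and $z$, and each $w$-vertex is used exactly once. A graph with $k$ cycles and $r$ paths has weight
\[
\Big(\frac c2\Big)^kh(h-1)\cdots(h-r+1)\,(z-z_0)^{2r-2h}\prod_{x\to y}\frac1{(x-y)^2},
\]
where the product is over its edges.

\begin{proposition}\label{graphs}
$G_n^h$ is the sum of the weights of the graphs of order $n$.
\end{proposition}

\begin{remark}
For $h=0$ this is the derangement formula of \cite{GG}, \cite{HT}, and for $c=0$, $h=1$ it is the sum over paths of \cite{FW}. The general case follows from the vertex insertion argument of Hurley and Tuite \cite{HT}.
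\end{remark}

\begin{proof}
We have $G_0^h=(z-z_0)^{-2h}$. The Ward identity \cite{BPZ} for a further field $T(w)$ reads
\[
G^h_{n+1}=\sum_x\Big(\frac{h_x}{(w-x)^2}+\frac{\partial_x}{w-x}\Big)G^h_n
+\sum_{i=1}^n\frac{c/2}{(w-w_i)^4}\,G^h_{n-1}(\ldots,\widehat{w_i},\ldots),
\]
where $x$ runs over the vertices, $h_{w_i}=2$ and $h_{z_0}=h_z=h$. Regard $(z-z_0)^{2r-2h}$ as an extra edge of multiplicity $h-r$. Each vertex $x$ then has degree $h_x$, so the first operator splits into a sum over edges. On each edge we use
\[
\Big(\frac{\partial_x}{w-x}+\frac{\partial_y}{w-y}+\frac1{(w-x)^2}+\frac1{(w-y)^2}\Big)\frac1{(x-y)^2}
=\frac1{(x-w)^2(w-y)^2}.
\]
On an ordinary edge this inserts the vertex $w$. On the extra edge it creates the path $z_0\to w\to z$ with a factor $h-r$, and lowers the multiplicity by one. The last sum in the Ward identity adds a $2$-cycle through $w$. Each graph of order $n+1$ is obtained exactly once, with its correct weight.
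\end{proof}

\begin{proposition}\label{degree}
Let $u\in V$ and $x\in M$ be obtained from $\vv$ and $v$ by applying $s$ Virasoro modes in total. Then $z^{2h}\langle T(w_1)\cdots T(w_n)B(x,z)\rangle_u$ is a polynomial in $c$ and $h$, whose coefficients are rational functions over $\C$. Its degree in $c$ is at most $(n+s)/2$, so its order in $t$ is at least $-(n+s)/2$.
\end{proposition}

\begin{proof}
The function is an iterated Laurent coefficient of $z^{2h}G^h_{n+s}$ with $z_0=0$, taken at $\infty$ for the modes in $u$ and at $z$ for the modes in $x$. A graph of order $n+s$ has at most $(n+s)/2$ cycles.
\end{proof}

\subsection{Singular vectors}

Let $h=h_j$ and $e_d=d(2j+1-d)$. For a sequence $x=(x_d)_{d\ge0}$ put $(Ex)_d=e_dx_{d-1}$, with $(Ex)_0=0$. Define $x_d\in M_d$ by
\begin{equation}
x_0=v,\qquad x_{d+1}=\sum_{m\ge0}t^mL_{-m-1}(E^mx)_d .
\label{xd}
\end{equation}
The next result is due to \cite{BDIZ}. We include the computation in order to fix conventions.

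\begin{proposition}\label{sing}
For $p\ge1$ and $d\ge0$,
\[
L_px_d=-t^{p-1}a_p(d)(E^px)_d,\qquad a_p(d)=\tfrac14(3p+1)(1+2t)+t(j-d).
\]
\end{proposition}

\begin{proof}
Since $[L_p,L_1]=(p-1)L_{p+1}$ and $pa_p-a_1=(p-1)a_{p+1}$, it suffices to treat $p=1,2$. The case $d=0$ is clear. Assume the result up to level $d$, commute $L_p$ through \eqref{xd}, and collect the remaining negative modes using \eqref{xd} at lower levels. This gives
\begin{align*}
L_1x_{d+1}&=\big[2(h+d)-(a_1(d)-3t)e_d\big]x_d,\\
L_2x_{d+1}&=\big[-3a_1(d)+t\big(4(h+d-1)+\tfrac c2\big)-t(a_2(d)-5t)e_{d-1}\big](Ex)_d .
\end{align*}
By \eqref{weight} the two brackets equal $-a_1(d+1)e_{d+1}$ and $-ta_2(d+1)e_{d+1}$.
\end{proof}

Suppose that $2j$ is a nonnegative integer. Let $S$ be the spin $j$ representation, with basis $u_0,\ldots,u_{2j}$ and
\[
Fu_k=u_{k+1},\qquad Eu_k=e_ku_{k-1},\qquad u_{2j+1}=0 .
\]
The matrices in \eqref{formal} are $\ell_1=F$ and $\ell_{-1}=-E$. Put $\Phi=\sum_kx_{2j-k}\otimes u_k\in M\otimes S$. As $e_{2j+1}=0$, the vector $x_{2j+1}$ is singular and hence zero in $M$. Since $e_{k+1}=e_{2j-k}$, the recursion \eqref{xd} becomes
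\begin{equation}
L_{-1}\Phi=F\Phi-\sum_{m\ge1}t^mE^mL_{-m-1}\Phi .
\label{null}
\end{equation}
Proposition~\ref{sing} and \eqref{gamma} also give
\begin{equation}
\gamma(x_{2j})=(2j)!\prod_{d=1}^{2j}\big(1+(j+2-d)t\big).
\label{gammaj}
\end{equation}

\subsection{Point splitting}\label{ss:split}

A function of small $\eps>0$ has a \emph{logarithmic expansion} if it is a polynomial in $\log\eps$ with coefficients meromorphic at $\eps=0$. Its constant term $\CT_\eps$ is the coefficient of $\eps^0(\log\eps)^0$. The Hadamard finite part $\fp_0^zf(y)\,dy$ is the primitive of $f$ whose constant term at $z=0$ vanishes.

Let $z>0$, and let $w_1,\ldots,w_n$ be distinct points of $\C\setminus[0,z]$. For a word in the letters $0,w_1,\ldots,w_n$ define the hyperlogarithm
\[
\Lambda(\emptyset;z)=1,\qquad
\Lambda(\sigma_1\ldots\sigma_p;z)=\fp_0^z\Lambda(\sigma_2\ldots\sigma_p;y)\frac{dy}{y-\sigma_1}.
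\]
Let $\mc H_n$ be the span of the hyperlogarithms over the ring of rational functions with poles only where two of $0,z,w_1,\ldots,w_n$ coincide. The following facts are standard, e.g. \cite{Br}, and a proof is recalled in the Appendix.

\begin{proposition}\label{hyper}
\begin{enumerate}[(a)]
\item Every $f\in\mc H_n$ has a logarithmic expansion at $z=0$. The space $\mc H_n$ is closed under partial derivatives and under $\fp_0^z$.
\item For $f(z;w_0,w_1,\ldots,w_n)\in\mc H_{n+1}$, the function $f(z;z+\eps,w_1,\ldots,w_n)$ has a logarithmic expansion in $\eps$ with coefficients in $\mc H_n$.
\end{enumerate}
These expansions may be differentiated term by term in the other variables.
\end{proposition}

Hence for each integer $a\ge0$ there is an operator $I_a:\mc H_{n+1}\to\mc H_n$ given by
\[
(I_af)(z;w)=\fp_0^zy^a\,\CT_\eps f(y;y+\eps,w)\,dy,\qquad w=(w_1,\ldots,w_n),
\]
and it commutes with the $\partial_{w_i}$. Let $G(y_1,\ldots,y_p,w)$ be a correlation function of fields of a VOA. We view each of its coefficients in $t$ as an element of $\mc H_{p+n}$ that does not depend on $z$. Its regularized integral over $0<y_1<\cdots<y_p<z$ against a monomial is defined by
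\begin{equation}
\reg y_1^{a_1}\cdots y_p^{a_p}\cdot G=I_{a_p}\cdots I_{a_1}G,
\label{reg}
\end{equation}
where $I_{a_k}$ acts on the $k$th argument of $G$. We extend this linearly to polynomials $P(y)$ whose coefficients may depend on $z$. Thus each field is placed a distance $\eps$ beyond the end of the part of the line already integrated, and only divergent terms are dropped. If $P$ is divisible by the factors $y_k-y_l$ in the denominator of $G$, counted with multiplicity, then dominated convergence shows that $\reg P\cdot G$ is the ordinary integral of $PG$.

\subsection{The Wilson line}

Write $\partial^{(m)}=\partial^m/m!$ and $T_m=\partial^{(m-1)}T$. Given couplings $g_m\in t^mR$, we consider the connection
\begin{equation}
F-\sum_{m\ge1}g_mE^mT_m(y).
\label{connection}
\end{equation}
The term $m=1$ is that of \eqref{formal}, with $g_1=6\alpha/c$. If $g_m=g_1^m$, the other terms amount to giving a product of $m$ Virasoro fields the contact term $(-1)^{m-1}T_m$ where its $m$ points coincide. This rule depends on neither $j$ nor $c$.

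For $2j$ a nonnegative integer put $E(y)=e^{-yF}Ee^{yF}$. The path-ordered exponential of \eqref{connection} is
\begin{equation}
U(z)=e^{zF}\sum_{p\ge0}\sum_{\mathbf m}(-1)^pg_{\mathbf m}
\reg E(y_p)^{m_p}\cdots E(y_1)^{m_1}\cdot T_{m_1}(y_1)\cdots T_{m_p}(y_p)\vv ,
\label{dyson}
\end{equation}
where $\mathbf m=(m_1,\ldots,m_p)$ runs over tuples of positive integers and $g_{\mathbf m}=\prod_kg_{m_k}$. Here and below the integrals are taken inside the correlation functions $\langle T(w_1)\cdots T(w_n)\,\cdot\,\rangle_u$.

We define $W_j(z)$ to be the coefficient of $u_{2j}/(2j)!$ in $U(z)u_0$. In the spin $\frac12$ representation, the coefficient of $u_1$ in $e^{zF}e^{s_pE(y_p)}\cdots e^{s_1E(y_1)}u_0$ is
\[
\Delta=z+\sum_{r\ge1}\ \sum_{k_1<\cdots<k_r}s_{k_1}\cdots s_{k_r}\,(z-y_{k_r})(y_{k_r}-y_{k_{r-1}})\cdots(y_{k_2}-y_{k_1})\,y_{k_1}.
\]
Since $S$ is the $2j$th symmetric power of that representation, we obtain
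\begin{equation}
W_j(z)=\sum_{p\ge0}\sum_{\mathbf m}(-1)^pg_{\mathbf m}
\reg\Big(\partial_{s_1}^{m_1}\cdots\partial_{s_p}^{m_p}\Delta^{2j}\Big)_{s=0}\cdot T_{m_1}(y_1)\cdots T_{m_p}(y_p)\vv .
\label{Wj}
\end{equation}
The kernel is $z^{2j}$ times a polynomial in $j$, $y_1,\ldots,y_p$ and $z^{\pm1}$. We therefore take \eqref{Wj} as the definition for all $j\in\C$.

If $u$ is obtained from $\vv$ by $s$ modes, Proposition~\ref{degree} with $h=0$ shows that the contribution of $\mathbf m$ to a correlation function has order at least
\begin{equation}
m_1+\cdots+m_p-\frac{n+p+s}{2}.
\label{order}
\end{equation}
Thus only finitely many terms of \eqref{dyson} or \eqref{Wj} contribute to each power of $t$.

For example, let $g_m=t^m$. The term with $p=1$ and $m_1=1$ gives
\[
\langle T(w)W_j(z)\rangle=-tc\,j\,z^{2j-1}\int_0^z\frac{y(z-y)}{(w-y)^4}\,dy+O(t)
=\frac{-j\,z^{2j+2}}{w^2(w-z)^2}+O(t).
\]
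The first correction to $\langle W_j(z)\rangle$ comes from $\mathbf m=(1,1)$, whose kernel is
\[
2jz^{2j-1}(z-y_2)(y_2-y_1)y_1+2j(2j-1)z^{2j-2}y_1(z-y_1)y_2(z-y_2).
\]
The constant term of $\int_0^yy_1^a(y+\eps-y_1)^{-4}dy_1$ is $1/(6y^2)$ for $a=1$ and $-1/(3y)$ for $a=2$. Hence
\[
\langle W_j(z)\rangle=z^{2j}\Big(1+t\big(2j(j+1)\log z-3j\big)+O(t^2)\Big),
\]
which agrees with $(1-3jt)z^{-2h_j}$ to this order. Both computations are special cases of our main result.

\begin{thm}\label{main}
Let $j\in\C$ and let $g_m=t^m$ for all $m$. Then for all $n\ge0$ and $u\in V$,
\begin{equation}
\langle T(w_1)\cdots T(w_n)W_j(z)\rangle_u=N_j\,\langle T(w_1)\cdots T(w_n)B_{h_j}(z)\rangle_u ,
\label{maineq}
\end{equation}
where, in terms of the Bernoulli polynomials $\beta_l$,
\[
N_j=\exp\sum_{l\ge1}\frac{(-t)^l}{l(l+1)}\big(\beta_{l+1}(j+2)-\beta_{l+1}(2-j)\big)=1-3jt+\cdots .
\]
\end{thm}

\begin{proof}
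We may assume that $u$ is obtained from $\vv$ by $s$ modes.

\textbf{Case (A): $2j$ is a nonnegative integer.} Put
\begin{align*}
G_n(w)&=\langle T(w_1)\cdots T(w_n)\vv\rangle_u,\\
\Psi_n(z;w)&=\langle T(w_1)\cdots T(w_n)U(z)u_0\rangle_u,\\
\Phi_n(z;w)&=\langle T(w_1)\cdots T(w_n)B(\Phi,z)\rangle_u .
\end{align*}
Both $\Psi_n$ and $\Phi_n$ lie in $S\otimes\mc H_n((t))$. For $\Phi_n$ this follows from Proposition~\ref{degree}, because $z^{-2h_j}=z^{2j}\exp(2j(j+1)t\log z)$. By \eqref{order} and Proposition~\ref{degree},
\begin{equation}
\val\Psi_n\ge-\frac{n+s}2,\qquad \val\Phi_n\ge-\frac{n+s+2j}2 ,
\label{bounds}
\end{equation}
since $x_d$ is a $\C[t]$-linear combination of monomials in at most $d$ modes.

Separate the last integration in each term of \eqref{dyson}. In the earlier integrations the field at $y_p$ is treated just like the fields at the $w_i$. Therefore
\begin{equation}
e^{-zF}\Psi_n(z;w)=G_n(w)u_0-\sum_{m\ge1}t^m\,\fp_0^ze^{-yF}E^m\,
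\CT_\eps\,\partial_\eps^{(m-1)}\Psi_{n+1}(y;y+\eps,w)\,dy .
\label{volterra}
\end{equation}

We next show that the $\Phi_n$ satisfy the same system, with $G_n$ replaced by $\gamma G_n$ for $\gamma=\gamma(x_{2j})$. Associativity gives
\[
\CT_\eps\,\partial_\eps^{(m-1)}\Phi_{n+1}(z;z+\eps,w)=\langle T(w_1)\cdots T(w_n)B(L_{-m-1}\Phi,z)\rangle_u .
\]
Translation and \eqref{null} then imply
\[
\partial_z\big(e^{-zF}\Phi_n\big)=-\sum_{m\ge1}t^me^{-zF}E^m\,\CT_\eps\,\partial_\eps^{(m-1)}\Phi_{n+1}(z;z+\eps,w).
\]
By the leading term property, the $u_k$ component of $\Phi_n$ is
\begin{equation}
z^k\exp\big(2j(j+1)t\log z\big)\big(\gamma(x_{2j-k})G_n(w)+O(z)\big).
\label{start}
\end{equation}
Thus $\CT_z(e^{-zF}\Phi_n)=\gamma G_nu_0$, and integration gives the claim.

It follows that the differences $X_n=\Phi_n-\gamma\Psi_n$ satisfy \eqref{volterra} with $G_n$ replaced by zero. Hence $\val X_n\ge1+\val X_{n+1}$. Iterating $p$ times and applying \eqref{bounds} gives
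\[
\val X_n\ge p-\frac{n+p+s+2j}{2}.
\]
As $p$ is arbitrary, we conclude that
\begin{equation}
\Phi_n=\gamma\Psi_n\qquad\text{for all }n\ge0 .
\label{vector}
\end{equation}
The $u_{2j}$ component of \eqref{vector} is \eqref{maineq} with the constant $(2j)!/\gamma$. By \eqref{gammaj} this constant is $\prod_{d=1}^{2j}(1+(j+2-d)t)^{-1}$. It equals $N_j$ because $\beta_{l+1}(x+1)-\beta_{l+1}(x)=(l+1)x^l$.

\textbf{Case (B): $j$ is arbitrary.} Divide both sides of \eqref{maineq} by $z^{2j}$ and fix a power of $t$. By \eqref{Wj} and \eqref{order}, its coefficient on the left is a polynomial in $j$ with coefficients in $\mc H_n$. The same holds on the right, by Proposition~\ref{degree} and the formulas for $h_j$ and $N_j$. These polynomials agree at infinitely many points by Case~(A), so they are equal.
\end{proof}

\begin{remark}
Taking $n=0$ and varying $u$ shows that $W_j(z)=N_jB_{h_j}(z)$ in each homogeneous subspace of $V$. Hence the identity holds term by term in any Virasoro module. In particular, the pairing of two Wilson lines is, up to normalization, the four-point vacuum block with external weights $h_j$ and $h_{j'}$.
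\end{remark}

\subsection{Counterterms and uniqueness}

The divergent terms dropped in \eqref{reg} can be summed in closed form. They are local at the end of the line and contain no logarithms.

\begin{proposition}\label{local}
Let $2j$ be a nonnegative integer, let $g_m=t^m$ and put $Du_k=(2j-k)u_k$. The divergent part of $T(z+\eps)U(z)u_0$ as $\eps\to0$ is
\[
\Big(\frac{\partial_z}{\eps}+\frac{h_j+D}{\eps^2}-\sum_{p=1}^{2j}\frac{t^{p-1}a_p(D)E^p}{\eps^{p+2}}\Big)U(z)u_0 .
\]
Moreover $U(z)u_0=z^{2j(j+1)t}(\vv\otimes u_0+O(z))$ as $z\to0$, so the divergence at the starting point is a scalar factor.
\end{proposition}

\begin{proof}
By \eqref{vector}, $U(z)u_0=\gamma^{-1}B(\Phi,z)$. The first statement follows from associativity and Proposition~\ref{sing}, and the second from \eqref{start}.
\end{proof}

The block $B_h(z)$ of any weight $h$ satisfies the Ward identity
\begin{equation}
\langle T(w)X(z)\rangle=-\frac{z^3}{2w^2(w-z)^2}\,\partial_z\langle X(z)\rangle .
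\label{ward}
\end{equation}
This one condition determines all the couplings, and hence also the weight \eqref{weight}. Write $(2j)_m=2j(2j-1)\cdots(2j-m+1)$. If $(2j)_m=0$ then $g_m$ does not occur in \eqref{Wj}, since $\Delta$ has degree one in each $s_k$.

\begin{thm}\label{unique}
Let $j\in\C$ and $g_m\in t^mR$. Then $W_j(z)$ satisfies \eqref{ward} if and only if $g_m=t^m$ for every $m$ with $(2j)_m\ne0$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem~\ref{main}. For necessity consider only those $m$ with $(2j)_m\ne0$, and suppose that $q=\min_m\val(g_m-t^m)$ is finite. Let $\eta_m$ be the coefficient of $t^q$ in $g_m-t^m$, which vanishes for $m>q$. Let $X(z)$ be the difference between the Wilson lines with couplings $g_m$ and $t^m$. It satisfies \eqref{ward} by linearity.

By Proposition~\ref{degree}, a term of $X$ with $p\ge1$ integrations contributes to $\langle T(w_1)\cdots T(w_n)X\rangle$ at order at least $q+p-1-\lfloor(n+p)/2\rfloor$. For $n\le1$ this is at least $q$, unless $n=p=1$. The coefficient of $t^{q-1}$ in \eqref{ward} therefore gives
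\[
\sum_m\eta_m(2j)_m\,z^{2j-m}\int_0^zy^m(z-y)^m\,\partial_y^{(m-1)}\frac1{(w-y)^4}\,dy=0 .
\]
As $w\to\infty$ the $m$th integral is asymptotic to a positive multiple of $w^{-m-3}$. Hence every $\eta_m$ vanishes, contrary to the choice of $q$.
\end{proof}

\section{Higher Spin Wilson Lines}\label{sec:W}

\subsection{$W$-algebras and the quantum connection}

Let $\mf g$ be a simple Lie algebra of rank $\ell$ with dual Coxeter number $h^\vee$, Weyl vector $\rho$ and dual Weyl vector $\rho^\vee$. Normalize the invariant form so that long roots have square length $2$. Let $\mf b$ be a Borel subalgebra with nilradical $\mf n$ spanned by root vectors $e_\alpha$, and let $F$ be the sum of the negative simple root vectors. Choose a basis $E_1,\ldots,E_\ell$ of a complement to $[F,\mf n]$ in $\mf b$ such that $[\rho^\vee,E_i]=d_iE_i$. The $d_i\ge1$ are the exponents of $\mf g$.

By the lemma of Drinfeld and Sokolov \cite{DS}, the group $\exp\mf n[[y]]$ acts freely by gauge transformations on the connections $\partial_y-\mc A$ with $\mc A\in F+\mf b[[y]]$. This space of connections is the product of the group with the slice
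\begin{equation}
\mc A=F+\sum_{i=1}^\ell\phi_i(y)E_i .
\label{slice}
\end{equation}

Let $S$ be the finite dimensional irreducible representation with highest weight $\lambda$ and highest weight vector $u_0$. Put $\nu=2\lambda(\rho^\vee)$ and write $S=\bigoplus_{k=0}^\nu S_k$, where $\rho^\vee=\nu/2-k$ on $S_k$. Then $S_0=\C u_0$ and $S_\nu=\C F^\nu u_0$.

Quantum Drinfeld--Sokolov reduction \cite{FF}, \cite[Chapter~15]{FB} at level $\kappa=-h^\vee-1/t$ gives the principal $W$-algebra over $\K$. Applied to the Weyl module induced from $S^*$, it gives a degenerate module for this algebra, e.g. \cite{AF}, with lowest weight
\[
h_\lambda=-\lambda(\rho^\vee)-\tfrac t2(\lambda,\lambda+2\rho).
\]
For $\mf g=\mf{sl}_2$ this is $h_j$. We need the following analogue of \eqref{null}. The use of such finiteness relations to obtain differential equations goes back to \cite{BPZ}, \cite{N}.

\begin{proposition}\label{DS}
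The $W$-algebra and this module have $R$-forms $\mc W$ and $\mc M=\bigoplus_{d\ge0}\mc M_d$, whose graded pieces are free of finite rank, with the following properties.
\begin{enumerate}[(a)]
\item $t\omega\in\mc W$, and the modes $a_{(n)}$ with $a\in\mc W$ and $n\ge0$ map $\mc W$ into $t\mc W$ and $\mc M$ into $t\mc M$.
\item $\mc W/t\mc W$ is the algebra of differential polynomials in $\phi_1,\ldots,\phi_\ell$, where $\phi_i$ has weight $d_i+1$.
\item $\mc M_0$ has rank one. There are $\Phi\in\bigoplus_k\mc M_{\nu-k}\otimes S_k$, whose component with $k=\nu$ generates $\mc M_0\otimes S_\nu$, and $A\in\mc W\otimes\End S$ such that
\begin{equation}
L_{-1}\Phi=A_{(-1)}\Phi,\qquad A\equiv F+\sum_i\phi_iE_i\pmod t .
\label{nullW}
\end{equation}
The entries of $A$ from $S_l$ to $S_k$ have weight $l-k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We carry out the usual BRST computation over $R$. The complex is generated by currents $J_x$ for $x\in\mf g$ and by odd fields $\psi_\alpha,\psi^\alpha$ for $\alpha>0$. Its differential $Q$ is the zero mode of
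\[
\sum_\alpha\big(J_{e_\alpha}-t^{-1}(F,e_\alpha)\big)\psi^\alpha-\frac12\sum_{\alpha,\beta,\delta}f_{\alpha\beta}^\delta\,\psi^\alpha\psi^\beta\psi_\delta ,
\]
where $f_{\alpha\beta}^\delta$ are the structure constants of $\mf n$. (The factor $t^{-1}$ can be removed over $\K$ by a torus automorphism.) The vector $\omega$ is the sum of the Sugawara vector, $\partial J_{\rho^\vee}$ and a term bilinear in the odd fields.

Let $\mc C$ be the vertex algebra over $R$ generated by $tJ_x$, $t\psi_\alpha$ and $\psi^\alpha$, and let $\mc C(S)$ be the $\mc C$-module generated by the top space $S^*$ of the Weyl module. As $t^2\kappa\in tR$, all brackets of generators are divisible by $t$. So is the action on $S^*$ of their nonnegative modes. Hence $\mc C/t\mc C$ is supercommutative, $\mc C(S)/t\mc C(S)=(\mc C/t\mc C)\otimes S^*$, and all nonnegative modes vanish modulo $t$. Both $t\omega$ and $t$ times the BRST current lie in $\mc C$. Therefore $Q$ and $L_{-1}$ preserve $\mc C$ and $\mc C(S)$. Put $\mc W=H^0(\mc C)$ and $\mc M=H^0(\mc C(S))$.

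Let $x_a,x^a$ be dual bases of $\mf g$ and put $\mc A=\sum_atJ_{x^a}\otimes x_a$. Modulo $t$, the complex $\mc C(S)$ is the classical BRST complex for the constraints $\mc A\in F+\mf b[[y]]$. It computes the cohomology of $\mf n[[y]]$ with coefficients in the $S^*$-valued functions on this space. By the Drinfeld--Sokolov lemma the cohomology is concentrated in degree zero. Setting the odd fields to zero and restricting to \eqref{slice} gives an isomorphism
\begin{equation}
H^0\big(\mc C(S)/t\mc C(S)\big)\cong\C[\partial^n\phi_i]\otimes S^* .
\label{classical}
\end{equation}

To lift this we use the decomposition $\mc C(S)=\mc C_+\otimes\mc C_-(S)$ of \cite{dBT}, \cite[Section~15.2]{FB}. Let $\hat J_x$ denote $J_x$ corrected by the usual term bilinear in the odd fields. Then $\mc C_+$ is generated by the $t\psi_\alpha$ and their images under $Q$, and has cohomology $R$. The subcomplex $\mc C_-(S)$ is generated from $S^*$ by the $\psi^\alpha$ and by the $t\hat J_x$ with $x$ in the opposite Borel subalgebra. This change of generators is invertible over $R$, so the decomposition holds over $R$ and modulo $t$.

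The complex $\mc C_-(S)$ lies in nonnegative cohomological degrees, and its weight spaces are free of finite rank. Its cohomology modulo $t$ vanishes in degree one, so $H^1(\mc C_-(S))=0$ by Nakayama's lemma. Thus the weight spaces of $\mc M$ are free and $\mc M/t\mc M$ is given by \eqref{classical}. The same holds for $\mc W$, with $S$ trivial. This proves (a) and (b).

On $S_k^*$ we have $L_0=h_\lambda+\nu-k$, so $\mc M_0$ has rank one. For $\xi\in S^*$ the Sugawara formula gives $L_{-1}\xi=-\sum_a(tJ_{x^a})_{(-1)}x_a\xi$. Hence the canonical element $\iota\in S^*\otimes S$ satisfies $L_{-1}\iota=\mc A_{(-1)}\iota$. Restriction to the slice commutes with $\partial$, so in \eqref{classical} we have $L_{-1}\iota=(F+\sum_i\phi_iE_i)\iota$.

Let $\Phi\in\mc M\otimes S$ be a homogeneous lift of this class, with components $v_i\in\mc M$. By \eqref{classical} and Nakayama's lemma, every element of $\mc M$ is uniquely of the form $\sum_i(a_i)_{(-1)}v_i$ with $a_i\in\mc W$. Writing the $L_{-1}v_i$ in this form defines $A$ and proves (c).
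\end{proof}

Let $\mc W_+$ be the part of $\mc W$ of positive weight. Write the last component of $\Phi$ as $v\otimes F^\nu u_0/\nu!$, and define $B(x,z)$ as in Section~\ref{ss:blocks}. The next estimate takes the place of Proposition~\ref{degree}.

\begin{proposition}\label{degreeW}
For $a_1,\ldots,a_n\in\mc W_+$ and $x\in\mc M$, the correlation functions $\langle\prod_iY(a_i,w_i)\vv\rangle$ and $\langle\prod_iY(a_i,w_i)B(x,z)\rangle$ have order at least $n/2$ in $t$.
\end{proposition}

\begin{proof}
The first function is the case of trivial $S$. By Proposition~\ref{DS}(a) and (b), $L_1$ preserves $\mc W_+$ and $\mc M$. So by \eqref{adjoint} it suffices to bound $\langle v',\prod_iY(a_i,w_i)x\rangle$. The negative modes of $a_1$ raise the level and do not contribute. Commuting the other modes to the right gives the finite sum
\begin{align*}
&\sum_{m\ge0}\frac{1}{w_1^{m+1}}\Big\langle v',\prod_{i\ge2}Y(a_i,w_i)\,a_{1(m)}x\Big\rangle\\
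&\qquad+\sum_{m\ge0}\sum_{k\ge2}\frac{1}{(w_1-w_k)^{m+1}}\Big\langle v',Y(a_{1(m)}a_k,w_k)\prod_{i\ne1,k}Y(a_i,w_i)\,x\Big\rangle .
\end{align*}
Here $a_{1(m)}x\in t\mc M$ and $a_{1(m)}a_k\in t\mc W_+\oplus tR\vv$. Each term thus gains a factor of $t$ and loses one or two fields from $\mc W_+$. The result follows by induction on $n$.
\end{proof}

\subsection{The higher spin Wilson line}

Write $A=F_t+A_+$ with $F_t\in R\otimes\End S$ and $A_+\in\mc W_+\otimes\End S$. By Proposition~\ref{DS}(c), $F_t$ raises the grading of $S$ by one, so it is nilpotent, and $F_t\equiv F$ modulo $t$. The connection $Y(A,y)$ is the Drinfeld--Sokolov connection corrected by finitely many local terms of the same scaling dimension and of higher order in $t$. Define
\begin{equation}
U(z)=e^{zF_t}\sum_{p\ge0}\reg A_+(y_p)\cdots A_+(y_1)\vv,\qquad
A_+(y)=e^{-yF_t}Y(A_+,y)e^{yF_t},
\label{dysonW}
\end{equation}
where the matrices supply the polynomial in \eqref{reg} and the vertex operators supply the correlation function. By Proposition~\ref{degreeW} the $p$th term, with $n$ further fields from $\mc W_+$, has order at least $(n+p)/2$. So the series converges $t$-adically. The \emph{higher spin Wilson line} $W_\lambda(z)$ is the coefficient of $F^\nu u_0/\nu!$ in the $S_\nu$ component of $U(z)u_0$.

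\begin{thm}\label{mainW}
For every simple Lie algebra $\mf g$ and dominant integral weight $\lambda$ there is a constant $N_\lambda\in1+tR$ such that
\[
\langle Y(a_1,w_1)\cdots Y(a_n,w_n)W_\lambda(z)\rangle
=N_\lambda\,\langle Y(a_1,w_1)\cdots Y(a_n,w_n)B(v,z)\rangle
\]
for all $n\ge0$ and $a_1,\ldots,a_n\in\mc W$. In particular $\langle W_\lambda(z)\rangle=N_\lambda z^{-2h_\lambda}$.
\end{thm}

\begin{proof}
We may assume that the entries of $\mathbf a=(a_1,\ldots,a_n)$ lie in $\mc W_+$. Let $G_{\mathbf a}$, $\Psi_{\mathbf a}$ and $\Phi_{\mathbf a}$ be the correlation functions of $\prod_iY(a_i,w_i)$ with $\vv$, $U(z)u_0$ and $B(\Phi,z)$ respectively. The last two lie in $S\otimes\mc H_n[[t]]$ and have order at least $n/2$. Write $A_+=\sum_rb_r\otimes Z_r$ with $b_r\in\mc W_+$ and $Z_r\in\End S$. Separating the last integration in \eqref{dysonW} gives
\begin{equation}
e^{-zF_t}\Psi_{\mathbf a}(z;w)=G_{\mathbf a}(w)u_0+\sum_r\fp_0^ze^{-yF_t}Z_r\,\CT_\eps\Psi_{(b_r,\mathbf a)}(y;y+\eps,w)\,dy .
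\label{volterraW}
\end{equation}

Associativity gives $\CT_\eps\,Y(b_r,z+\eps)B(x,z)=B(b_{r(-1)}x,z)$. So by translation and \eqref{nullW}, the $\Phi_{\mathbf a}$ satisfy the $z$-derivative of \eqref{volterraW}. The $S_k$ component of $\Phi_{\mathbf a}$ is $z^k\exp\big(t(\lambda,\lambda+2\rho)\log z\big)$ times a function regular at $z=0$. Let $x\otimes u_0$ be the $S_0$ component of $\Phi$ and put $\gamma=\gamma(x)$, which lies in $R$ by \eqref{gamma}. The leading term property gives $\CT_z(e^{-zF_t}\Phi_{\mathbf a})=\gamma G_{\mathbf a}u_0$.

Hence the differences $X_{\mathbf a}=\Phi_{\mathbf a}-\gamma\Psi_{\mathbf a}$ satisfy \eqref{volterraW} with $G_{\mathbf a}$ replaced by zero. The integral operator does not lower the order in $t$. Iterating $p$ times expresses $X_{\mathbf a}$ through differences with $n+p$ fields, so $\val X_{\mathbf a}\ge(n+p)/2$ for every $p$. Therefore $\Phi_{\mathbf a}=\gamma\Psi_{\mathbf a}$.

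For $n=0$ the $S_\nu$ component of this identity reads $z^{-2h_\lambda}=\gamma\langle W_\lambda(z)\rangle$. Both $z^{-2h_\lambda}$ and $\langle W_\lambda(z)\rangle$ reduce to $z^\nu$ modulo $t$, so $\gamma\in1+tR$. The $S_\nu$ component for general $n$ now gives the theorem with $N_\lambda=\gamma^{-1}$.
\end{proof}

\appendix

\section{Hyperlogarithms}

We recall two identities, e.g. \cite{G}, \cite{Br}. Firstly, hyperlogarithms multiply by the shuffle product of words. Consequently each is a polynomial in $\Lambda(0;z)=\log z$, in $\Lambda(w_0;z)=\log(1-z/w_0)$, and in hyperlogarithms of no greater length whose words neither end in $0$ nor begin with a chosen letter $w_0$. Secondly, if $\sigma=\sigma_1\ldots\sigma_p$ with $\sigma_p\ne0$, then the total differential in $z$ and the letters is
\begin{equation}
d\Lambda(\sigma;z)=\sum_{i=1}^p\Lambda(\sigma_1\ldots\widehat{\sigma_i}\ldots\sigma_p;z)
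\big(d\log(\sigma_{i-1}-\sigma_i)-d\log(\sigma_{i+1}-\sigma_i)\big),
\label{diff}
\end{equation}
where $\sigma_0=z$, $\sigma_{p+1}=0$ and $d\log0$ is read as zero.

\begin{proof}[Proof of Proposition~\ref{hyper}]
(a) Integration preserves logarithmic expansions, together with their holomorphic dependence on parameters. This gives the expansion at $z=0$. Closure under derivatives follows from the shuffle product and \eqref{diff}. To integrate a rational multiple of $\Lambda(\sigma;z)$, expand the rational function in partial fractions in $z$. A simple pole gives a hyperlogarithm by definition. Every other term has a rational primitive, and integration by parts shortens the word. Induction on the length shows that $\mc H_n$ contains a primitive. The constant term of this primitive at $z=0$ is a rational function in $\mc H_n$, and we subtract it.

(b) We use induction on the length of the word. The claim is clear for rational functions, for $\log z$ and for $\log(1-z/w_0)=\log\eps-\log(z+\eps)$. So we may assume that $\sigma_1\ne w_0$ and $\sigma_p\ne0$. The iterated integral $\Lambda(\sigma;z)$ then converges absolutely at $w_0=z$, to a function $f(z;w)$.

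By \eqref{diff} and induction, the derivatives of $\Lambda(\sigma;z)|_{w_0=z+\eps}$ in $\eps$ and in $z$ have logarithmic expansions with coefficients in $\mc H_n$. Integrating the first of these shows that $\Lambda$ has a logarithmic expansion, and that all its coefficients other than the constant term $f$ lie in $\mc H_n$. The constant term of the second shows that $\partial_zf\in\mc H_n$. By (a) it remains to consider $\CT_zf$. Rescale the integration variables by $z$. If the only letters of $\sigma$ are $0$ and $w_0$, then $f$ is constant. Otherwise $f\to0$ as $z\to0$. In both cases $\CT_zf\in\C$, and so $f\in\mc H_n$.
\end{proof}

\end{document}
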